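\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Generators of an arbitrary Togliatti system]{The minimal number of generators of an arbitrary Togliatti system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least number of generators of a non-trivial Togliatti system of forms of degree $d\ge3$ in $n+1\ge3$ variables, without assuming that the forms are monomials. It equals $3n$, except for $(n,d)=(2,3),(2,4),(2,5),(3,3)$, where it equals $4,5,5,8$ respectively. It follows that for $d\ge4$ every Togliatti system has at least $2n+1$ generators, and that those with exactly $2n+1$ are trivial unless $n=2$ and $d=4,5$. This removes the monomial hypothesis from a theorem of Mezzetti and Mir\'o-Roig. In both exceptional degrees we give extremal systems which are not monomial in any coordinates.
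\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An artinian ideal $I\subset R=\Bbbk[x_0,\dots,x_n]$, minimally generated by $\mu(I)\le\binom{n+d-1}{n-1}$ forms of degree $d$, is a Togliatti system if these forms become linearly dependent on a general hyperplane. Mezzetti, Mir\'o-Roig and Ottaviani \cite{MMO} showed that these are exactly the ideals of this size which fail the weak Lefschetz property (WLP) in degree $d-1$. They are also those for which the associated projection of the Veronese variety satisfies a Laplace equation of order $d-1$. The classical example is $(x_0^3,x_1^3,x_2^3,x_0x_1x_2)$. The simplest examples, called trivial, contain $x_0F,\dots,x_nF$ for some form $F\neq0$ of degree $d-1$.

How few generators can a Togliatti system have? For monomial ideals and $d\ge4$, Mezzetti and Mir\'o-Roig \cite[Theorem 3.9]{MM} proved that $\mu(I)\ge2n+1$, and that equality forces $I$ to be trivial, apart from one ideal with $(n,d)=(2,4)$ and one with $(n,d)=(2,5)$. Mir\'o-Roig and Salat \cite{MS} studied monomial systems with $2n+3$ generators. Almeida, Andrade and Mir\'o-Roig \cite{AAM} showed that for $n\ge4$ and $d\ge3$ no minimal monomial system has $2n+3\le\mu(I)\le3n-1$. These proofs rest on the combinatorics of lattice points. For arbitrary forms much less was known. Four ternary forms of degree $d\ge4$ never generate a Togliatti system \cite[Theorem 5.1]{MMO}. For general $n$, a complete intersection is never a Togliatti system, by Alzati and Re \cite[Corollary 4]{AR} (see \cite{BMMN} for the WLP in higher degrees). This gives $\mu(I)\ge n+2$.

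The goal of this note is to answer the question for arbitrary forms. We prove that a non-trivial Togliatti system of degree $d\ge3$ has at least $3n$ generators, except for four pairs $(n,d)$, and we find the exact minimum in every case. So the bound $2n+1$ of \cite{MM} and its two exceptional pairs $(n,d)$ are unchanged for arbitrary ideals, as is the threshold $3n$ of \cite{AAM}. The list of exceptional ideals does change: we give new ones for $(2,4)$ and $(2,5)$. We do not classify all the extremal ideals for these two pairs.

Our method is to regard the coefficients of the relation on a variable hyperplane as a second linear system, on the dual space, and to restrict both systems to linear subspaces. Gao and Ng \cite{GN} used such orthogonal pairs to study ranks of Hermitian polynomials, and Lemma \ref{dual}(ii) is the counterpart of their first gap. We combine this idea with a version of the Socle Lemma of Huneke and Ulrich \cite{HU}, which lets us exploit the artinian hypothesis. In three variables we also use Wronskians and syzygy bundles; the latter were applied to the WLP in \cite{BK}.

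The note is organized as follows. Section \ref{prelim} contains the definitions and the auxiliary results. In Section \ref{mainsec} we state the main result (Theorem \ref{main}), prove it for $n\ge3$, and give consequences and examples. Section \ref{plane} treats $n=2$, where most of the work goes into excluding five sextics.

\vskip 2mm\noindent{\bf Notation.}
The field $\Bbbk$ is algebraically closed of characteristic zero, and $n\ge2$. We let $S=\Bbbk[y_0,\dots,y_n]$ be the coordinate ring of the dual space $\check\PP^n$, and we put $q=\sum x_iy_i$ and $\ell_y=q(\cdot,y)$. For a vector space $W$ of forms, $\hgt W$ is the height of the ideal that it generates. A bar denotes restriction to a linear subspace.

\section{Definitions and auxiliary results}\label{prelim}

\noindent{\bf A. Togliatti systems.}

\begin{defn}
Let $I\subset R$ be an artinian ideal generated in degree $d$, with $\mu(I)=\dim I_d\le\binom{n+d-1}{n-1}$. It is a \emph{Togliatti system} if $I_d$ contains a non-zero multiple of a general linear form. It is \emph{trivial} if $FR_1\subset I_d$ for some $0\ne F\in R_{d-1}$.
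\end{defn}

By Krull's theorem, for spaces $W_1\subset W_2$ of forms of positive degree,
\begin{equation}\label{krull}
\dim W_2-\hgt W_2\ge\dim W_1-\hgt W_1 .
\end{equation}

\noindent{\bf B. Restriction to linear subspaces.}
For $0\neq W\subset R_d$, let $a_j(W)$ be the dimension of the restriction of $W$ to a general $\PP^j$, and put $c_j(W)=a_j(W)-a_{j-1}(W)$. Thus $\dim W=1+c_1(W)+\dots+c_n(W)$.

\begin{lem}\label{socle}
Let $2\le j\le n$. The restriction $\bar W$ of $W$ to a general $\PP^{j-1}$ contains
\begin{itemize}
\item[(a)] a space $\bar R_1E$ with $E\subset\bar R_{d-1}$ and $\dim E=c_j(W)$, or
\item[(b)] a space $F\bar R_2$ with $0\ne F\in\bar R_{d-2}$.
\end{itemize}
In particular $\bar W\supset\bar R_1E$ for some $E$ of dimension $\min\{c_j(W),j\}$, and $c_{j-1}(W)\ge\min\{c_j(W),j\}$.
\end{lem}

\begin{proof}
We may assume $j=n$. Near a general linear form $\ell$, the spaces $\{F\mid\ell^iF\in W\}$ form a vector bundle for each $i$. So, if $\ell^iF\in W$ and $\ell'\in R_1$, there is a power series $F(\epsilon)$ with $F(0)=F$ and $(\ell+\epsilon\ell')^iF(\epsilon)\in W[[\epsilon]]$. Modulo $\ell$, the coefficient of $\epsilon^i$ is $(\bar\ell')^i\bar F$. Hence $\bar F\bar R_i\subset\bar W$.

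The space $K=\{F\mid\ell F\in W\}$ has dimension $c_n(W)$. If $K\to\bar R$ is injective, then (a) holds with $E=\bar K$. Otherwise $W$ contains some $\ell^iF$ with $i\ge2$ and $\bar F\ne0$, and (b) holds. For the last assertions, note that $F\bar R_2=\bar R_1(F\bar R_1)$, and that $\ell'E$ vanishes on the hyperplane $\ell'=0$.
\end{proof}

\begin{lem}\label{growth}
Let $d\ge3$, let $E\subset R_{d-1}$ have dimension $m$ with $1\le m\le n+1$, and let $R_1E\subset W\subset R_d$. Then
$$\dim W-\hgt W\ge m(n+1)-\binom m2-1.$$
\end{lem}

\begin{proof}
Put $h=\hgt E$. Restriction to a hyperplane gives $\dim R_1E\ge\dim E+\dim\bar R_1\bar E$. We repeat this down to a general $\PP^{h-1}$, where $E$ contains a regular sequence of length $h$. This sequence has no linear syzygies, since $d-1\ge2$. Evaluation at $j$ general points shows that $a_{j-1}(E)\ge\min\{j,m\}$. Therefore
$$\dim R_1E\ge h^2+\sum_{j=h+1}^{n+1}\min\{j,m\}=m(n+1)-\binom m2+\binom h2 .$$
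Now use \eqref{krull} and $\binom h2-h\ge-1$.
\end{proof}

\noindent{\bf C. The dual system.}
Let $I$ be a non-trivial Togliatti system. Choose $W\subset I_d$ minimal among the subspaces with $c_n(W)\ge1$. Then $c_n(W)=1$, since otherwise a hyperplane of $W$ would do. Let $f_1,\dots,f_r$ be a basis of $W$. Clearing denominators in the relation among the $f_i$ on the generic hyperplane, we obtain
\begin{equation}\label{Q}
Q(x,y):=\sum_{i=1}^rf_i(x)g_i(y)=q\,G(x,y),
\end{equation}
where the $g_i\in S_e$ have no common factor. By the minimality of $W$ they are linearly independent. We call $W'=\langle g_1,\dots,g_r\rangle$ the \emph{dual system}. We have $e\ge2$, because for $e=1$ we would get $GR_1\subset I_d$. This notation is kept from now on.

\begin{lem}\label{dual}
\begin{itemize}
\item[(i)] $3\le a_1(W')\le1+c_{n-1}(W)$.
\item[(ii)] $r\ge2n$.
\item[(iii)] If $a_1(W')=3$ and $r\ge n+3$, then $e=2$.
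\end{itemize}
\end{lem}

\begin{proof}
Let $\Lambda\subset\check\PP^n$ be a general line. The restriction $\bar W'$ of $W'$ to $\Lambda$ has no base points.

(i) By \eqref{Q} we have $c_n(W')\ge1$. By Lemma \ref{socle}, $\bar W'$ contains a space $F\bar S_1$. Since $\deg F=e-1>0$, the inclusion is strict, so $a_1(W')\ge3$. The forms $Q(\cdot,y)$ with $y\in\Lambda$ span a subspace of $W$ of dimension $a_1(W')$, and they vanish on the $\PP^{n-2}$ dual to $\Lambda$. Hence $a_1(W')\le c_n(W)+c_{n-1}(W)$.

(ii) By (i) and Lemma \ref{socle}, $c_j(W)\ge2$ for $1\le j\le n-1$.

(iii) If $c_2(W')\le1$, then $c_j(W')\le1$ for all $j\ge2$, and $r\le n+2$. So $c_2(W')\ge2$, and $\bar W'\supset\bar S_1E$ with $\dim E=2$. As $\dim\bar W'=3$, the pencil $E$ has a linear syzygy. Thus $E=F\bar S_1$ and $\bar W'=F\bar S_2$, and $F$ must be constant.
\end{proof}

\begin{lem}\label{e2}
Assume $d\ge3$ and $e=2$. If $\hgt W=n+1$, or if $\hgt W=n\ge3$, then $\mu(I)\ge3n$.
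\end{lem}

\begin{proof}
Write $G=\sum_{i=1}^mu_i(x)v_i(y)$ with $m$ minimal, and put $U=\langle u_i\rangle$ and $U'=\langle v_i\rangle$. The $v_i$ are linear, so $m\le n+1$ and $\dim S_1U'=m(n+1)-\binom m2$. By \eqref{Q}, the spaces $U$ and $W$ have the same zero locus. Hence $h:=\hgt W=\hgt U\le m$. Let $\sigma$ be the number of independent linear syzygies of $U$. Sylvester's rank inequality, applied to $Q=\sum_{i,l}(x_lu_i)(y_lv_i)$, gives
$$r\ge\dim R_1U+\dim S_1U'-m(n+1)=m(n+1)-\binom m2-\sigma .$$
Moreover $\mu(I)\ge r+n+1-h$ by \eqref{krull}. If $m=h$, then $\sigma=0$ and $\mu(I)\ge\binom{n+2}2\ge3n$.

Otherwise $h=n\ge3$ and $m=n+1$. Write $(U)=J+(u)$, where $J$ is a complete intersection of $n$ forms of degree $d-1$. Then $\sigma=\dim(J:u)_1$. Suppose that $\sigma\ge n$. Since $J:u$ has height $n$, it is the ideal $\mathfrak p$ of a point. Choose a form $w\in(J:\mathfrak p)\setminus J$ of least degree, so that $\deg w\le d-1$. A general linear form $\ell$ is regular on $R/J$, so by minimality $w\notin(J,\ell)$. Thus $w$ is a non-zero socle element of $R/(J,\ell)$. But this socle lies in degree $n(d-2)>d-1$. Hence $\sigma\le n-1$, and $\mu(I)\ge\binom{n+2}2-n+2\ge3n$.
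\end{proof}

\section{The minimal number of generators of a non-trivial Togliatti system}\label{mainsec}

Let $\nu(n,d)$ be the least value of $\mu(I)$ over all non-trivial Togliatti systems $I\subset\Bbbk[x_0,\dots,x_n]$ of forms of degree $d$. We start with the examples which bound it from above.

\begin{ex}\label{sharp}
Let $d\ge3$, with $d\ge5$ if $n=2$. The ideal
$$I=(x_1^d,\dots,x_n^d)+x_0^{d-2}(x_0^2,x_1^2)+x_0^{d-2}(x_0,x_1)(x_2,\dots,x_n)$$
has $3n$ generators (compare \cite{AAM}). It contains $\ell_y\,x_0^{d-2}(y_0x_0-y_1x_1)$ for every $y$, so it is a Togliatti system. If it were trivial, we could take $F$ to be a monomial. Then $x_2F\in I$ forces $F\in\{x_2^{d-1},x_0^{d-1},x_0^{d-2}x_1\}$, and these are excluded because $x_1x_2^{d-1},x_0^{d-1}x_1\notin I$.

The ideals $(x_0^3,x_1^3,x_2^3,x_0x_1x_2)$ and $(x_0,x_1)^3+(x_2,x_3)^3$ are non-trivial Togliatti systems with $4$ and $8$ generators \cite{MMO,MM}.
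\end{ex}

\begin{ex}\label{new}
Let $R=\Bbbk[x,y,z]$.

(i) Put $C=z^2+x^2$ and $I=(x^4,\,x^2y^2,\,y^4,\,xyC,\,C^2)$. On the line $z=ax+by$ we have
$$(C-2abxy)^2=\big((a^2+1)x^2+b^2y^2\big)^2,$$
so $I$ is a Togliatti system. Every element of $I_4$ is even in $z$, so $I$ is non-trivial. Since $z^4\notin I$, every fourth power in $I_4$ lies in $\Bbbk[x,y]$. Hence $I$ is not monomial in any coordinates.

(ii) Let $I=(x^5-5xy^4,\ y^5-5x^4y,\ z(x^4+y^4),\ zx^2y^2,\ z^5)$. On the line $z=ax+by$ we have
\begin{align*}
6z^5={}&(a^5-5ab^4)(x^5-5xy^4)+(b^5-5a^4b)(y^5-5x^4y)\\
&+5(a^4+b^4)z(x^4+y^4)+60a^2b^2zx^2y^2 .
\end{align*}
If $zF\in I_5$, then $F\in\langle x^4+y^4,x^2y^2,z^4\rangle$, and then $xF\in I_5$ forces $F=0$. So $I$ is a non-trivial Togliatti system. Up to scalars, $z^5$ is the only fifth power in $I_5$, so again $I$ is not monomial in any coordinates.
\end{ex}

\begin{thm}\label{main}
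Let $n\ge2$ and $d\ge3$. Then $\nu(n,d)=3n$, with the following four exceptions:
$$\nu(2,3)=4,\qquad\nu(2,4)=\nu(2,5)=5,\qquad\nu(3,3)=8 .$$
\end{thm}

\begin{proof}
The upper bounds are Examples \ref{sharp} and \ref{new}. The lower bounds for $n=2$ are Proposition \ref{n2} below. So let $I$ be a non-trivial Togliatti system with $n\ge3$. Bars denote restriction to a general $\PP^{n-2}$. By Lemma \ref{dual}(i), $c_{n-1}(W)\ge2$. There are three cases.

\smallskip
\noindent\underline{Case 1.} $\hgt W\le n-1$. Then $\hgt\bar W=\hgt W$ and $r\ge\dim\bar W+3$. By Lemma \ref{socle} we can apply Lemma \ref{growth} to $\bar W$, with $m=2$ and $n-1$ variables. This gives $r-\hgt W\ge3+2(n-1)-2=2n-1$. So $\mu(I)\ge3n$ by \eqref{krull}.

\smallskip
\noindent\underline{Case 2.} $\hgt W\ge n$ and $c_{n-1}(W)=2$. Since $2n\ge n+3$, Lemma \ref{dual} gives $e=2$. So $\mu(I)\ge3n$ by Lemma \ref{e2}.

\smallskip
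\noindent\underline{Case 3.} $c_{n-1}(W)\ge3$. Put $V=I_d$. Then $\mu(I)\ge\dim\bar V+4$, and $\bar V$ has no base points. If $n\ge4$, we apply Lemma \ref{growth} to $\bar V$ with $m=3$. We get $\dim\bar V\ge4(n-1)-4$, and hence $\mu(I)\ge4n-4\ge3n$.

Let $n=3$, so that $\bar V$ consists of binary forms. We must show that $\dim\bar V\ge4$, and that equality forces $d=3$. Suppose first that $\bar V\supset\bar R_1E$ with $\dim E=3$. The syzygy module of $E$ is free of rank two, and the degrees of its generators add up to $d-1-\deg\gcd(E)$. So $\dim\bar R_1E\ge4$, with equality only if $E=F\bar R_2$. If $\dim\bar V=4$, then $\bar V=F\bar R_3$, so $F$ is constant and $d=3$.

By Lemma \ref{socle}, the other possibility is $\bar V\supset F\bar R_2$ with $\deg F=d-2$. This inclusion is strict, so $\dim\bar V\ge4$. If equality holds, the finite morphism $\varphi_V$ defined by $V$ maps the subscheme $F=0$ of the general line, of length $d-2$, to a reduced point. But $\varphi_V$ embeds a general line of $\PP^3$. Indeed, the pairs of distinct points with the same image form a family of dimension at most $3$. The locus where $d\varphi_V$ has rank $i$ has dimension at most $i$, by generic smoothness, so the tangent directions killed by $d\varphi_V$ form a family of dimension at most $2$. The lines form a family of dimension $4$. Hence $d=3$.
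\end{proof}

\begin{cor}\label{cor}
Let $I$ be a Togliatti system with $d\ge3$ and $(n,d)\ne(2,3)$.
\begin{itemize}
\item[(i)] $\mu(I)\ge2n+1$.
\item[(ii)] If $\mu(I)=2n+1$ and $(n,d)\ne(2,4),(2,5)$, then $I=F\cdot(x_0,\dots,x_n)+(F_1,\dots,F_n)$ for a regular sequence $F,F_1,\dots,F_n$ of degrees $d-1,d,\dots,d$. Every such ideal is a Togliatti system.
\item[(iii)] If $2n+1<\mu(I)<\nu(n,d)$, then $I$ properly contains a Togliatti system of degree $d$.
\end{itemize}
\end{cor}

\begin{proof}
If $FR_1\subset I_d$, then $F$ and $n$ general elements $F_i\in I_d$ form a regular sequence. The ideal in (ii) is then a Togliatti system contained in $I$, and it has $2n+1$ generators by \eqref{krull}. Now apply Theorem \ref{main}.
\end{proof}

In particular, for $d\ge4$ every artinian ideal generated by at most $2n$ forms of degree $d$ has the WLP in degree $d-1$. The bound $2n+1$ remains optimal if the associated projection of the Veronese variety is required to be smooth, by the example in \cite[Theorem 3.9]{MM}.

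\section{Togliatti systems in three variables}\label{plane}

In this section $n=2$. We complete the proof of Theorem \ref{main} with the following result.

\begin{prop}\label{n2}
Let $I\subset\Bbbk[x_0,x_1,x_2]$ be a non-trivial Togliatti system of degree $d\ge3$. Then $\mu(I)\ge4$. If $d\ge4$ then $\mu(I)\ge5$, and if $d\ge6$ then $\mu(I)\ge6$.
\end{prop}

Let $\FF=\{q=0\}\subset\PP^2\times\check\PP^2$, with hyperplane classes $\xi,\eta$. Thus $\xi^3=\eta^3=0$ and $\xi^2\eta=\xi\eta^2=1$. We use the affine coordinates $s=x_1/x_0$ and $t=x_2/x_0$, and write lines as
$$t=\lambda:=a+bs .$$
Then $(s,a,b)$ are coordinates on $\FF$. The derivation $D=\partial_s$ kills functions of the line, and $D'=\partial_b-s\partial_a$ kills functions of the point. So the vectors $f=(f_i)$ and $g=(g_i)$ satisfy $D^if\cdot g=f\cdot D'^ig=0$ on $\FF$ for all $i$. We write $\Wr$ for Wronskians with respect to $D$. The degree bound in the next lemma is of the same kind as Meylan's bound for maps between spheres \cite{Me}.

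\begin{lem}\label{wronsk}
If $d\ge3$ and $\mu(I)\le5$, then the $f_i$ have no common factor, $a_1(W)=a_1(W')=r-1$, and $d,e\le\binom{r-1}2$.
\end{lem}

\begin{proof}
We have $r\ge4$ by Lemma \ref{dual}. A common factor would give $\mu(I)\ge r+2\ge6$ by \eqref{krull}. By construction $a_1(W)=r-1$. If $a_1(W')\ne r-1$, then Lemma \ref{dual} gives $r=5$, $a_1(W')=3$ and $e=2$. Then $W=I_d$, which contradicts Lemma \ref{e2}.

By the Wronskian criterion, the vectors $g,D'g,\dots,D'^{r-2}g$ are independent. So $f$ is proportional to their vector of maximal minors, which has degree at most $\binom{r-1}2$ in $s$. Since $W$ has no base points on a general line, $d\le\binom{r-1}2$. The bound on $e$ follows by symmetry.
\end{proof}

Lemmas \ref{dual}(ii) and \ref{wronsk} prove Proposition \ref{n2}, except for the case $d=6$ with $W=I_d$ of dimension $5$. We assume that this case occurs and derive a contradiction. It is convenient to \emph{interchange the names of the two planes}. So, for the rest of the section:
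\begin{quote}
$Q=\sum_{i=1}^5f_ig_i=qG$, where the $g_i$ are independent sextics without common zeros, the $f_i$ are independent forms of degree $d\le6$ without common factor, and $a_1(W)=a_1(W')=4$.
\end{quote}
Let $\varphi$ be the rational map defined by $f$, and $\psi$ the morphism defined by $g$. Both have finite fibres, because a non-zero form has finitely many linear factors.

The relative cotangent bundle of $\FF\to\check\PP^2$ is $\cO(-2,1)$. So $D^if$, modulo lower derivatives, has bidegree $(d-2i,i)$. Likewise $D'g$, modulo $g$, has bidegree $(1,4)$. The $4\times4$ Wronskians of the $f_i$ form a non-zero vector of bidegree $(4d-12,6)$ which is proportional to $g$. Since $g$ vanishes nowhere, there is a form $F\ne0$ \emph{in $x$ alone} with
\begin{equation}\label{fixed}
\Wr(f_1,\dots,\widehat{f_i},\dots,f_5)=\pm F(x)\,g_i(y).
\end{equation}
Thus, on a line not contained in $\{F=0\}$, the system $W$ has dimension $4$ and Wronskian $F$. At a point of such a line, the four orders of vanishing of the restricted system will be called the \emph{exponents}. Their sum, minus $6$, is the order of vanishing of $F$ on the line.

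We shall often study a line $L=\{t=0\}$ as follows. Let $w$ be its multiplicity in $F$, and let $\bar W=W|_L$. Then $\dim\bar W\ge2$, since $\varphi$ contracts no curve. Choose a basis $f_i=t^{o_i}(h_i(s)+O(t))$ of $W$ such that the $t^{o_i}h_i$ are independent. Each $o_i$ is an exponent for a general line through a general point of $L$. On the line $t=\lambda$, the term of $f_i$ of lowest order in $(a,b)$ is $\lambda^{o_i}h_i$. These five polynomials are dependent, because $\Wr(f_1,\dots,f_5)=0$. Writing $\ord$ for the order in $(a,b)$, we get from \eqref{fixed}
\begin{equation}\label{orders}
w+\ord g_i\ \ge\ \sum_{l\ne i}o_l ,
\end{equation}
with equality if and only if the $\lambda^{o_l}h_l$, $l\ne i$, are independent for general $\lambda$.

\begin{lem}\label{noflex}
The locus $Z=\{f\wedge Df\wedge D^2f=0\}\subset\FF$ has dimension at most $1$.
\end{lem}

\begin{proof}
We have $Z\subset\{F=0\}$. So otherwise $Z$ contains the preimage of an irreducible curve $L\subset\PP^2$. At a general point of $L$, let $T\subset\Bbbk^5$ be the span of $f$ and its first partial derivatives. In a general direction $f\wedge Df\ne0$, so $D^2f\in T$. Hence all second partial derivatives lie in $T$, and $T$ is constant along $L$. The linear forms vanishing on $T$ give at least two independent elements of $W$ divisible by the cube of the equation of $L$. As $d\le6$, the curve $L$ is a line.

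Since $f\wedge Df\wedge D^2f$ also vanishes in the direction of $L$, we have $\dim\bar W=2$. So we may assume $0=o_1=o_2<o_3\le o_4\le o_5$, with $o_4\ge3$. The general exponents along $L$ are $0,1,\alpha,\beta$, with $3\le\alpha\le o_4$ and $\alpha<\beta\le6$. Some $g_i$ has order $0$, so \eqref{orders} gives
$$o_3+o_4\le w=\alpha+\beta-5\le o_4+1 .$$
Hence $o_3=1$, $o_4=\alpha$ and $\beta=6$. After exchanging $f_4$ and $f_5$ if necessary, equality holds in \eqref{orders} for $i=5$. Put $\lambda=s-\tau$ and $H_i=h_i/h_1$. We obtain a relation
$$e_1+e_2H_2(s)+e_3\lambda H_3(s)=e_4\lambda^{o_4}H_4(s)+e_5\lambda^{o_5}H_5(s)$$
with $e_i\in\Bbbk(\tau)$ and $e_5\ne0$. The right side is non-zero and vanishes to order at least $3$ at $s=\tau$. So we can normalize $e_2=1$. Comparing terms of order at most $2$, and rescaling $H_3$, we find that $H_2'=H_3^2$ and that the left side is
$$B(s,\tau)=H_2(s)-H_2(\tau)-(s-\tau)H_3(s)H_3(\tau).$$
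The coefficient of $\lambda^3$ in $B$ is $H_3^3(1/H_3)''/6$. If it vanished, then $1/H_3$ would be linear and $B=0$. So $o_4=3$. If $o_5=3$, then $4$ would be an exponent, because $h_5/h_4$ is not constant. So $o_5=6$. Since $B$ is skew-symmetric,
$$H_4(s)e_4(\tau)-H_4(\tau)e_4(s)=-\lambda^3\big(H_5(s)e_5(\tau)+H_5(\tau)e_5(s)\big).$$
Along $s=\tau$, the left side vanishes identically or to order one, while the right side vanishes to order exactly three. This is a contradiction.
\end{proof}

\begin{lem}
We have $d=5$.
\end{lem}

\begin{proof}
The locus $Z$ is the degeneracy locus of the map, given by $f,Df,D^2f$, from a bundle of rank $3$ to the bundle $g^\perp\subset\cO_\FF^5$ of rank $4$. By Lemma \ref{noflex} and the Porteous formula \cite[Theorem 14.4]{Fu}, the part of degree two of
$$\frac1{(1+6\eta)(1-d\xi)(1-(d-2)\xi-\eta)(1-(d-4)\xi-2\eta)}$$
is effective or zero. Its product with $\xi$ is $33-6d$. So $d\le5$.

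Choose the bases so that $g_1$ and $g_2$ meet transversally. The section $\Wr(f_3,f_4,f_5)$ of $\cO(3d-6,3)$ is non-zero, and it vanishes on $\{g_1=g_2=0\}$. Since $\cO(3d-6,-3)$ has no sections, the Koszul complex of $g_1,g_2$ shows that $H^1(\FF,\cO(3d-6,-9))\ne0$. By relative duality for $\FF\to\PP^2$, this group is isomorphic to $H^0(\FF,\cO(3d-14,7))$. So $d\ge5$.
\end{proof}

Next we observe that $\psi$ has finitely many ramification points. If $\psi$ is ramified at $y$, differentiating $Q=qG$ shows that $\ell_y$ divides $G(\cdot,y)$. Then $\ell_y$ divides all the $\partial Q/\partial y_i$ at $y$. If $d\psi_y$ has rank one, then $W$ contains two independent multiples of $\ell_y$, so $\ell_y$ divides $F$. The points where $d\psi=0$ are finite in number because $\psi$ is finite.

\begin{lem}\label{bpf}
The $f_i$ have no common zero.
\end{lem}

\begin{proof}
On the generic line, the syzygies of $f$ form a free module with generators of degrees $(0,1,2,2)$ or $(0,1,1,3)$. The operator $D'$ takes syzygies to syzygies and raises the degree by at most one. In the second case it would preserve the span of the first three generators, contradicting the independence of $g,D'g,D'^2g,D'^3g$. So the first case holds.

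Let $\mathcal Q$ be the bundle with fibres $R_1/\langle\ell_y\rangle$ on a general line $\Lambda\subset\check\PP^2$. Consider the complex
$$0\to\cO_\Lambda(-5)^3\to\mathcal Q^5\xrightarrow{\ f\ }\operatorname{Sym}^6\mathcal Q\to0,$$
where the first map is given by the linear syzygies $x_i\,\partial g/\partial y_l-x_l\,\partial g/\partial y_i$. It is generically exact by the previous paragraph. The first map is injective on all fibres, because $\psi$ is unramified along $\Lambda$. So the cokernel of the second map has length $21-5-15=1$. If the base scheme of $W$ contained a subscheme of length $2$, this cokernel would surject onto the direct image of its structure sheaf under projection from the point dual to $\Lambda$. Hence the base scheme is empty or one reduced point $p$.

Suppose that $p=(0,0)$, and that $t=0$ is a general line through $p$. Let $m$ be the multiplicity of $F$ at $p$. For a $4$-subset $J\subset\{0,\dots,5\}$ with sum $|J|$, let $\pi_J(a)$ be the Pl\"ucker coordinate of $W|_{t=a}$ in the basis $1,s,\dots,s^5$. We normalize these to be regular and not all zero at $a=0$. Then $\pi_J(0)\ne0$ for some $J$ with $|J|=m+6$, and $\pi_J(0)=0$ whenever $0\in J$.

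Replace $s$ by $as$, and let $E$ be the limit of these spaces for $a\to0$. Its non-zero Pl\"ucker coordinates are those which minimize $\ord\pi_J+|J|$. Since $W$ contains an element with initial form $t$ at $p$, we have $1\in E$. So these coordinates have $0\in J$, and therefore $|J|<m+6$. Thus the Wronskian of $E$ has degree less than $m$. But it is proportional to the limit of $a^{-m}F(as,a)$, which has degree $m$.
\end{proof}

\begin{lem}
There is a point at which $d\psi=0$.
\end{lem}

\begin{proof}
By Lemma \ref{bpf}, $f^\perp/\langle g\rangle$ is a bundle of rank $3$ on $\FF$. The vector $D'g$ is a section of its twist by $\cO(1,4)$, and it vanishes exactly at the directions killed by $d\psi$. If $d\psi$ vanished nowhere, this section would have finitely many zeros. Their number, with multiplicities, would be the part of degree three of
$$\frac1{(1+5\xi)(1-6\eta)(1-\xi-4\eta)},$$
which is $150-5\cdot90+25\cdot10=-50$. This is impossible.
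\end{proof}

Let $L=\{t=0\}$ be the line corresponding to such a point $y^0$. Choose the basis of $W$ as before, with $f_5=Q(\cdot,y^0)$. Then $g_5(y^0)=1$ and $\ord g_i\ge2$ for $i\le4$. The relation $f\cdot g=0$ gives $o_5\ge2$.

\begin{lem}
We have $o_5=2$.
\end{lem}

\begin{proof}
Suppose that $o_5\ge3$. By Lemma \ref{noflex}, the general exponents along $L$ are $0,1,2,w+3$, so $o_5=w+3$. By \eqref{orders}, $o_1+\dots+o_4\le w$, and this sum is zero only if $w=0$. So, if $w\le1$, equality holds in \eqref{orders} for $i=5$, and
$$h_5\bar R_{w+3}\subset\sum_{i\le4}h_i\bar R_{o_i}.$$
The right side has dimension at most $w+4$, so the two sides are equal. Then the form $h_5$, of degree $2-w>0$, divides all of $\bar W$. This contradicts Lemma \ref{bpf}. Hence $w=2$, we may take $f_5=x_2^5$, and $\dim\bar W$ is $2$ or $3$.

\smallskip
\noindent\underline{Case 1.} $(o_1,\dots,o_4)=(0,0,1,1)$. For a binary form $h$, put $h^*=h(y_1,-y_0)$. Substituting $x=(y_1,-y_0,0)$ in $Q$ gives $h_1^*g_1+h_2^*g_2=0$. The quintics $h_1,h_2$ are coprime, so $(g_1,g_2)=l\cdot(h_2^*,-h_1^*)$ for a linear form $l$. By \eqref{orders}, $g_3$ and $g_4$ have order at least $4$. If $l(y^0)=0$, the terms of order $5$ in $f\cdot g=0$ give $\lambda^4\in\langle h_3,h_4\rangle$ for all $\lambda$, which is absurd. So we may choose coordinates with $l=y_2$.

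On the line $y_2=0$, the sextics $g_3,g_4$ have no common zero, because at such a point $\ell_y$ would divide $x_2^5$. Dividing $Q|_{y_2=0}$ by $x_2$ and making the same substitution, we get $h_3^*g_3+h_4^*g_4=0$ on this line. This is impossible, since $h_3,h_4$ are non-zero quartics.

\smallskip
\noindent\underline{Case 2.} $o_1=o_2=o_3=0$ and $o_4\in\{1,2\}$. By \eqref{orders}, the initial form $c(a,b)$ of $g_4$ is a cubic. If $o_4=2$, put $\Phi=\lambda h_4$. If $o_4=1$, then \eqref{orders} is strict for $i=5$, so $h_4\bar R_1\subset\bar W$. We may then take $h_1=h_4$ and $h_2=sh_4$. On the line $t=\lambda$ we get $f_4-af_1-bf_2=\lambda\Phi$ up to terms of order $3$, with $\Phi$ linear in $(a,b)$. In both cases, the terms of order $5$ in $f\cdot g=0$ give
\begin{equation}\label{five}
\lambda^5+c\,\lambda\Phi=\gamma_1h_1+\gamma_2h_2+\gamma_3h_3
\end{equation}
with quintic forms $\gamma_i(a,b)$. So $\bar W$ is the span of the subscheme $c=0$ of the rational normal curve $\{\lambda^5\}$. If $c$ is a cube, then $\bar W$ has a base point, against Lemma \ref{bpf}.

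If $c$ has distinct roots, then $\bar W=\langle\lambda_1^5,\lambda_2^5,\lambda_3^5\rangle$. This space has no linear syzygy, so $o_4=2$, and both sides of \eqref{five} are divisible by $\lambda^2$. In the basis $\lambda_i^5$, the vector $(\gamma_i)$ is then proportional to the vector of $2\times2$ Wronskians, evaluated at the root of $\lambda$. These are non-zero multiples of the $(\lambda_i\lambda_j)^4$, which have degree $8$ and no common factor. This is impossible.

In the remaining case we may assume that $c$ is a multiple of $ab^2$, so $\bar W=\langle1,s,s^5\rangle$. By \eqref{five}, $\lambda\Phi$ is a non-zero multiple of $2a^2s^2+2abs^3+b^2s^4$, plus a combination of $1,s,s^5$ with coefficients quadratic in $(a,b)$. Set $(a,b)=(-s,1)$. Then $\lambda=0$, but the coefficient of $s^4$ in this expression is non-zero. This is a contradiction.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{n2}]
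We now have $f_5=x_2^2H$, where $H$ is a cubic with $\bar H\ne0$. The terms of order $2$ in $f\cdot g=0$ give $\bar H\bar R_2\subset\bar W$. By Lemma \ref{bpf}, we may assume that $\bar f_i=s^{i-1}\bar H$ for $i=1,2,3$, and that the form $\bar f_4$ is coprime to $\bar H$. Put $u=\bar f_4/\bar H$. Starting with $k=1$, write
$$f_i=Hp_i+t^kK_i(s)+O(t^{k+1})\qquad(i=1,2,3),$$
where the $p_i$ are conics with $\bar p_i=s^{i-1}$.

On the line $t=\lambda$, the conic $t^2$ is a combination of the $p_i$, whose coefficients have initial forms $a^2,2ab,b^2$. Subtract $f_5$ from the same combination of the $f_i$. The term of order $k+2$ of the result is $\lambda^k(a^2K_1+2abK_2+b^2K_3)$. It lies in $\bar W$, because $\bar W$ is the limit of the restrictions of $W$ to nearby lines. So, putting $\kappa(s,\tau)=(\tau^2K_1-2\tau K_2+K_3)/\bar H$, we have
\begin{equation}\label{kappa}
(s-\tau)^k\kappa(s,\tau)\equiv c(\tau)\,u(s)\pmod{\langle1,s,s^2\rangle},
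\end{equation}
where $c$ is a binary form of degree $k+2$.

If $c=0$, then $\bar H$ divides the $K_i$ as forms, so we can modify the $p_i$ and increase $k$. This process stops. Otherwise $f_i=Hp_i$, and $f_1,f_2,f_3,f_5$ would be dependent on every line, contrary to $g_4\ne0$. So assume $c\ne0$. Then $k\le3$, since the exponents at a general point of $L$ itself are $0,1,2,3$. As $\kappa$ is a polynomial in $\tau$, the residues in $s$ show that a root of $\bar H$ of multiplicity $m$ is a root of $c$ of multiplicity at least $k+m-1$. Hence either $k=1$ and $c$ is proportional to $\bar H$, or $\bar H$ and $c$ are powers of the same linear form.

Now restrict to the line $t=\epsilon(s-\tau)$, and expand the logarithm of $\Wr(f_1,\dots,f_4)$ in $\epsilon$. By \eqref{fixed}, the coefficient of $\epsilon^m$ has the form
\begin{equation}\label{log}
(s-\tau)^mX_m(s)+l_m(\tau),
\end{equation}
with $X_m$ rational and $l_m$ a polynomial of degree at most $m$. This remains true if we divide all the $f_i$ by $H$. It also remains true if we recombine $f_1,f_2,f_3$, with coefficients depending on the line, so that the $p_i$ restrict exactly to $1,s,s^2$. We make this recombination.

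\smallskip
\noindent\underline{Case 1.} $\bar H$ has a simple root. Then $k=1$. Put this root at infinity. We may normalize so that $\bar H=s^2-h$, $c=\tau^2-h$ and
$$u=s^3+\frac{\rho_1s+\rho_2}{s^2-h},\qquad(\rho_1,\rho_2)\ne(0,0).$$
Terms of $\kappa$ which are linear in $s$ can be absorbed into the $p_i$. So \eqref{kappa} gives
$$\kappa=(\tau^2-h)s^2-\frac{\rho_1(s\tau+h)+\rho_2(s+\tau)}{s^2-h}.$$
Divide by $H$, and write $f_4/H=u+tv(s)+O(t^2)$. We evaluate the coefficient of $\epsilon$ in the Wronskian at $s=\tau$. For this, use the basis formed by $1$, $s-\tau$, $(s-\tau)^2$, and $u$ minus its second Taylor polynomial at $\tau$, in which the unperturbed Wronskian matrix is diagonal. Comparison with \eqref{log} gives, for $\tau=s$,
$$u'''(2\kappa_s-\kappa_\tau)-3(u\kappa_{ss\tau\tau}-u'\kappa_{ss\tau}+u''\kappa_{ss})=2l_1(s)u'''-6v''.$$
Expand at infinity. The right side has no term in $s^{-1}$ or $s^{-2}$. On the left side, these terms have coefficients $(36-48)\rho_1$ and $(132-120)\rho_2$. In each bracket, the first number comes from the term $s^3$ of $u$, and the second from the term $\tau^2s^2$ of $\kappa$. So $\rho_1=\rho_2=0$, a contradiction.

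\smallskip
\noindent\underline{Case 2.} $\bar H$ has a triple root $p$. Put it at infinity, so that $u=s^5+\cdots$ is a polynomial and $c$ is a non-zero constant. Write $H=1+\sum_{m\ge1}t^mH_m(s)$, with $\deg H_m\le3-m$. Adding a multiple of $x_2$ to $x_0$ at the outset, we may assume $H_1(0)=0$. By \eqref{kappa}, the leading terms of $K_1,K_2,K_3$ are
$$\tbinom{k+1}2c\,s^{3-k},\qquad-\tfrac k2c\,s^{4-k},\qquad c\,s^{5-k}.$$

Let $m\ge1$ be the least integer such that $H_m\ne0$ or $m=k$. We expand at $s=\infty$ and grade by the total degree in $(s,\tau)$. The first perturbation of $s^{i-1}$ occurs at $\epsilon^m$, and it equals $\beta_i(s-\tau)^ms^{i-1+\delta-m}$ up to terms of lower degree, where:
\begin{itemize}
\item if $m<k$, then $\delta=m+\deg H_m\in\{2,3\}$ and $\beta_1=\beta_2=\beta_3\ne0$;
\item if $m=k$, then $\delta=3$ and $(\beta_1,\beta_2,\beta_3)=\big(\gamma+\binom{k+1}2c,\ \gamma-\frac k2c,\ \gamma+c\big)$, where $\gamma$ is the coefficient of $s^{3-k}$ in $H_k$.
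\end{itemize}
The perturbation of $f_4$ contributes only terms of degree at most $0$ to \eqref{log}. By the Vandermonde formula, replacing $s^i$ by $s^j$ in $\Wr(1,s,s^2,s^5)$ multiplies it by $P_i(j)s^{j-i}$, where the $P_i$ are the Lagrange basis polynomials for the nodes $0,1,2,5$. So the part of degree $\delta$ of \eqref{log} is
$$\sum_{j=0}^m\binom mj(-\tau)^js^{\delta-j}V_{\delta-j},\qquad V_j:=\sum_{i=0}^2\beta_{i+1}P_i(i+j).$$
Explicitly,
$$V_1=2\beta_3,\qquad V_2=2\beta_3-\tfrac32\beta_2,\qquad V_3=\tfrac25\beta_1-2\beta_2 .$$
The shape of \eqref{log} forces the $V_j$ with $\max\{1,\delta-m\}\le j\le\delta$ to be equal.

If $m<k$, then $V_1,V_2,V_3$ are distinct,, so this case does not occur. If $m=k\ge2$, we get $\beta_2=0$ and $\beta_1=5\beta_3$. This gives $k(k+2)=5(k+2)$, contradicting $k\le3$. So $k=1$, and $V_2=V_3$ gives $\gamma=-\frac9{14}c$. In particular $\gamma$, $\beta_2$ and $\beta_3$ are non-zero.

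In the local coordinates $x_0,x_2$ at $p$, it follows that $f_4,f_3,f_2,f_5$ have multiplicities $0,1,2,3$. Indeed, the initial forms of the last three contain the terms $\beta_3x_2$, $\beta_2x_0x_2$ and $\gamma x_2^3$. So a general line through $p$ has exponents $0,1,2,3$ at $p$, and $F(p)\ne0$. But $L$ has exponents $0,3,4,5$ at $p$, so $F(p)=0$. This contradiction completes the proof.
\end{proof}

\end{document}
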